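\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wdim}{\operatorname{w.dim}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Absolute integral closures]{Absolute Integral Closures of Infinite Tor Dimension}
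\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that the absolute integral closure of a complete local domain of characteristic zero and dimension at least three has infinite weak global dimension. The same holds in dimension two over an uncountable field of characteristic zero. We also give negative answers to a question of Aberbach and Hochster on two-generated ideals, and to the graded form of their question on the Tor dimension of the residue field.
\end{abstract}

\maketitle

\section{Introduction}

The absolute integral closure $R^+$ of a domain $R$, that is, its integral closure in an algebraic closure of its fraction field, is among the most useful non-Noetherian rings in commutative algebra. If $R$ is a complete local domain of characteristic $p>0$, then $R^+$ behaves in many ways like a regular ring. It is a big Cohen-Macaulay algebra \cite{HH}, and Aberbach and Hochster \cite{AH} proved that its residue field has finite Tor dimension. In fact, the bounds for perfect closures in \cite[Section 11]{BS} show that $R^+$ has finite weak global dimension. Finiteness results of this kind underlie the regularity criteria of \cite{BIM}; see also \cite{As} and \cite{AP}.

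Whether anything similar is true in characteristic zero has been an open problem since \cite{AH}. If $R$ contains $\Q$, then $R^+$ is not a big Cohen-Macaulay algebra when $\dim R\ge 3$, and it is not coherent when $\dim R\ge 2$ \cite{P1}. Neither fact decides the matter, since a perfect ring can have both defects and still have finite weak global dimension. Aberbach and Hochster asked whether the residue field of $R^+$ has Tor dimension $\dim R$ \cite[Question 3.7]{AH}. They showed that in dimension two this would follow if every finitely generated proper ideal of $R^+$ were contained in a two-generated proper ideal. They verified that condition in a special case and left it open in general. Both questions are recorded as unsolved in \cite[Section 3]{P2}. As far as we know, it has not been decided for a single Noetherian domain $R\supseteq\Q$ of dimension at least two whether $R^+$ has finite weak global dimension. We show that the weak global dimension is infinite, and the two-generator condition fails, already for $R=\mathbb C[[x,y]]$.

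Our method resembles an idea of Hamilton and Marley \cite{HM}: in a non-Noetherian ring, a sequence $\bx$ of length $n$ should be recognized as a sequence of parameters by a nonzero class in top \v Cech cohomology, and not by its height. For weakly proregular sequences such a class forces $\Ext^n(R/(\bx)^t,R)\neq 0$ for some $t$. It therefore bounds homological dimension from below, and this is how coherent regular rings are shown to be Cohen-Macaulay in \cite[Theorem 4.8]{HM}. Their method cannot give a bound larger than the Krull dimension \cite[Proposition 2.4]{HM}. Ours differs from it in two ways. We take coefficients in the differential forms over $\Q$, and we stop at the first term of the direct system which defines \v Cech cohomology. Thus we call $\bx$ a {\it differential parameter sequence} if $\dd x_1\wedge\dots\wedge\dd x_n$ is nonzero modulo $(\bx)$. This condition still bounds Tor dimension from below, and traces allow us to verify it in all integral extensions at once. The point is that a two-dimensional ring $R^+$ can contain differential parameter sequences of every length.

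The main results are in section four. We prove that $R^+$ has infinite weak global dimension whenever the Noetherian domain $R$ has a prime of height at least two whose residue field has characteristic zero and infinite transcendence degree over $\Q$ (Theorem \ref{main}). This covers every complete local domain of dimension at least three, in equal characteristic zero or in mixed characteristic (Corollary \ref{complete}). Next, for complete local domains of dimension $d\ge 2$ with such a residue field, we find a proper ideal of $R^+$ with $d+1$ generators which lies in no proper ideal with $d$ generators (Theorem \ref{generators}). Finally, we show that in the graded case the residue field itself has infinite Tor dimension over the graded absolute integral closure (Theorem \ref{graded}). The last proof uses the grading, and we do not settle \cite[Question 3.7]{AH} in its ungraded form.

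Section two collects what we need about traces and residues of differential forms. In section three we introduce differential parameter sequences and construct long ones from generic complete intersections. The comparison of forms used there (Theorem \ref{forms}) is modeled on Nori's connectivity theorem \cite{No}. We prove it directly, using vector fields on the universal family as in \cite{Vo}. Obtaining obstructions from traces of differential forms is a technique which goes back to Mumford \cite{Mu}.

All rings are commutative with identity, and local rings are Noetherian. We write $\wdim A$ for the weak global dimension of $A$, which is the supremum of the Tor dimensions of all $A$-modules. For a $\Q$-algebra $A$ we put $\Omega^q_A=\bigwedge^q\Omega_{A/\Q}$. Note that transcendental constants have nonzero differentials. For a sequence $\bx=x_1,\dots,x_n$ we abbreviate $\dd x_1\wedge\dots\wedge\dd x_n$ to $\dd\bx$.

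\section{Differential forms and traces}

Let $B$ be a domain containing $\Q$ and let $A$ be an integral extension domain of $B$. Denote their fraction fields by $K\subseteq L$. The {\it normalized trace} $\tau=\tau_B:L\to K$ is the $K$-linear map which on each finite subextension is the field trace divided by the degree. Every derivation of $B$ extends uniquely to $L$, and we use the same letter for the extension. A form $\omega\in\Omega^q_A$ can then be evaluated on derivations $D_1,\dots,D_q$ of $B$ by the rule
$$(g\,\dd h_1\wedge\dots\wedge\dd h_q)(D_1,\dots,D_q)=g\det(D_ih_j)\in L.$$
The value is alternating and $B$-multilinear in the $D_i$. It need not be integral over $B$, but its poles disappear after taking the trace. This is classical (cf. \cite{Ku}), and we include a proof in the generality we need.

\begin{lem} \label{dvr} Let $B\supseteq\Q$ be a discrete valuation ring with uniformizer $\pi$, and let $A$ be its integral closure in a finite field extension. Let $V$ be the localization of $A$ at a maximal ideal, with uniformizer $\varpi$, normalized valuation $v$, and $e=v(\pi)$. Let $D$ be a derivation of $B$. Then:
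\begin{enumerate}[(a)]
\item $\varpi^{e-1}D(V)\subseteq V$.
\item If $D\pi\in\pi B$ then $D(V)\subseteq V$.
\end{enumerate}
\end{lem}

{\it Proof:} As $A$ is a finite $B$-module, there is a least $t\ge 0$ with $\varpi^tD(V)\subseteq V$. We may assume $t>0$. Then $D$ induces a nonzero derivation $V\to\varpi^{-t}V/\varpi^{1-t}V$ which vanishes on $B$. If it also vanished on $\varpi$, it would factor through $V/\varpi V$. This is impossible because $V/\varpi V$ is separable algebraic over $B/\pi B$. Hence $v(D\varpi)=-t$.

Write $\pi=u\varpi^e$ with $u$ a unit. In the equation
$$D\pi=\varpi^eDu+eu\varpi^{e-1}D\varpi$$
the first term on the right has value at least $e-t$ and the second has value $e-1-t$. Thus $t=e-1-v(D\pi)$. This proves (a), and shows that $t>0$ cannot occur when $v(D\pi)\ge e$. \qed

\begin{prop} \label{trace} Let $B$ be a Noetherian normal domain containing $\Q$ and $A$ an integral extension domain of $B$. Then
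$$\tau\big(\omega(D_1,\dots,D_q)\big)\in B$$
for all $\omega\in\Omega^q_A$ and all derivations $D_1,\dots,D_q$ of $B$.
\end{prop}

{\it Proof:} The form $\omega$ involves only finitely many elements of $A$, and $B$ is the intersection of its localizations at height one primes. So we may assume that $B$ and $A$ are as in Lemma \ref{dvr}. If every $D_i\pi$ lies in $\pi B$, then $\omega(D_1,\dots,D_q)\in A$ by part (b) of the lemma, and we are done.

Otherwise we may assume that $D_1\pi$ is a unit. After subtracting multiples of $D_1$ from the other derivations, we have $D_i\pi=0$ for $i\ge 2$. Then $D_2,\dots,D_q$ preserve $A$, while $\pi D_1$ maps $A$ into its Jacobson radical by part (a). Hence $y=\pi\,\omega(D_1,\dots,D_q)$ acts nilpotently on $A/\pi A$. As $A$ is a free $B$-module, $\tau(y)\in\pi B$. \qed

\medskip

For Theorem \ref{generators} we also need residues. Let $k$ be an algebraically closed field of characteristic zero, and let $(B,\mathfrak m)$ be a complete local domain of dimension $d$ with coefficient field $k$. Let $\widetilde\Omega$ be the $d$th exterior power of the universally finite module of differentials of $B$ over $k$. A system of parameters $\bz$ and a form $\omega\in\widetilde\Omega$ determine a \v Cech class $[\omega/\bz]\in H^d_{\mathfrak m}(\widetilde\Omega)$. Over the fraction field of $B$ we can write $\omega=g\,\dd\bz$, and the field trace of $g$ down to the fraction field of $k[[\bz]]$ lies in $k[[\bz]]$ by Proposition \ref{trace}. The following result says that the residue does not depend on the choice of parameters.

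\begin{thm} \label{residue} \cite[Section 7]{Li} With the notation above:
\begin{enumerate}[(a)]
\item There is a $k$-linear map $\Res:H^d_{\mathfrak m}(\widetilde\Omega)\to k$ such that, for every system of parameters $\bz$ and every $\omega=g\,\dd\bz$ in $\widetilde\Omega$, the number $\Res[\omega/\bz]$ is the constant term of the field trace of $g$ in $k[[\bz]]$.
\item If $\bz$ and $\bu$ are systems of parameters and $z_i=\sum_jb_{ij}u_j$ with $b_{ij}\in B$, then $[\omega/\bu]=[\det(b_{ij})\,\omega/\bz]$.
\end{enumerate}
\end{thm}

\section{Differential parameter sequences}

For a sequence $\bx=x_1,\dots,x_n$ and a module $M$, the top \v Cech cohomology $H^n_{\bx}(M)$ is the direct limit of the modules $M/(x_1^t,\dots,x_n^t)M$. We single out one element of the first of these modules.

\begin{df}{\rm Let $A$ be a $\Q$-algebra. A sequence $\bx=x_1,\dots,x_n$ of elements of $A$ is a {\it differential parameter sequence} on $A$ if $\dd\bx\notin(\bx)\Omega^n_A$.}
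\end{df}

Ordinary systems of parameters are examples:

\begin{rmk} Every system of parameters $\bx$ of a complete local domain $R$ containing $\Q$ is a differential parameter sequence on $R$ and on $R^+$.
\end{rmk}

{\it Proof:} Let $k$ be a coefficient field and $B=k[[\bx]]$. Suppose $\dd\bx=\sum x_i\omega_i$. Evaluate on the partial derivatives of $B$ and apply $\tau_B$. By Proposition \ref{trace} we obtain $1\in(\bx)B$, which is absurd. \qed

\medskip

We will use two formal properties. The second is analogous to the passage from \v Cech cohomology to Ext in \cite{HM}. Its proof uses the maps of Hochschild, Kostant and Rosenberg \cite{HKR}.

\begin{prop} \label{formal} Let $A$ be a $\Q$-algebra, $\bx=x_1,\dots,x_n$ a sequence in $A$, and $I=(\bx)A$.
\begin{enumerate}[(a)]
\item If $f:A\to A'$ is a ring homomorphism and $f(\bx)$ is a differential parameter sequence on $A'$, then $\bx$ is one on $A$.
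\item If $\bx$ is a differential parameter sequence on $A$, then $\Tor^A_n(A/I,A/I)\neq 0$.
\end{enumerate}
\end{prop}

{\it Proof:} Part (a) holds because $\Omega^n_A$ is functorial in $A$.

For (b), the modules $\Tor^A_q(A/I,A/I)$ are the homology of the bar complex with terms $A/I\otimes A^{\otimes q}\otimes A/I$. Here tensor products are over $\Q$, and the differential is the alternating sum of the maps which multiply two adjacent factors. In degree $n$ define
$$\varepsilon(b\otimes h_1\otimes\dots\otimes h_n\otimes b')=bb'\,\dd h_1\wedge\dots\wedge\dd h_n\in\Omega^n_A/I\Omega^n_A.$$
By the Leibniz rule, $\varepsilon$ vanishes on boundaries. The element
$$z=\sum_{\sigma}\operatorname{sgn}(\sigma)\,1\otimes x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n)}\otimes 1,$$
summed over all permutations, is a cycle. Indeed, the two outer multiplications give zero since $x_i\in I$, and the terms from each inner multiplication cancel in pairs. As $\varepsilon(z)=n!\,\dd\bx\neq 0$, the cycle $z$ is not a boundary. \qed

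\medskip

We now construct differential parameter sequences which are longer than the dimension. The following notation is fixed for the rest of the section. Let $d\ge 2$ and $m\ge d+2$ be integers, and put $r=m-d$ and $N=2m$. Let $k$ be a field of characteristic zero containing elements $c_{j\alpha}$ which are algebraically independent over $\Q$, where $1\le j\le r$ and $\alpha$ runs through the exponents of the monomials of degree $N$ in $m$ variables. Set
$$P=k[X_1,\dots,X_m],\qquad F_j=\sum_\alpha c_{j\alpha}X^\alpha,\qquad S=P/(F_1,\dots,F_r).$$
Let $\mathfrak n=(X_1,\dots,X_m)$, let $x_i$ be the image of $X_i$ in $S$, and let $\widehat S=\prod_iS_i$ be the $\mathfrak n$-adic completion of $S$. Extend the $c_{j\alpha}$ to a transcendence basis of $k$, and let $k_0$ be the subfield generated by the added elements. Then $k$ is algebraic over $k_0(c)$, and the $\dd c_{j\alpha}$ form a basis of $\Omega_{k/k_0}$.

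\begin{lem} \label{normal} The rings $S$ and $\widehat S$ are normal domains, finite and free over $k[x_1,\dots,x_d]$ and $k[[x_1,\dots,x_d]]$ respectively. Each $x_i$ satisfies a homogeneous equation of integral dependence over $\Q(c)[x_1,\dots,x_d]$.
\end{lem}

{\it Proof:} The forms $X_1,\dots,X_d,F_1,\dots,F_r$ are a system of parameters of $\Q(c)[X]$. Indeed, this is an open condition on the coefficients, defined over $\Q$, and it holds for $F_j=X_{d+j}^N$. This gives the statements on freeness and integral dependence, and shows that $S$ is Cohen-Macaulay of dimension $d$.

Once $X_i$ is inverted, the equation $F_j=0$ can be solved for the coefficient of $X_i^N$. Hence $k_0[c,X]_{X_i}/(F_1,\dots,F_r)$ is regular. The ring $S_{x_i}$ is obtained from it by localization and a separable algebraic field extension, so it too is regular. Since $d\ge 2$, Serre's criterion shows that $S$ is normal, and it is a domain because $S_0=k$. Finally, $\widehat S$ is a normal domain because its associated graded ring $S$ is one. \qed

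\medskip

The module $W=\Omega_{P/k_0}$ is free on the $\dd X_i$ and the $\dd c_{j\alpha}$. We grade it by $\deg\dd X_i=1$ and $\deg\dd c_{j\alpha}=0$. Its dual $\Theta=\Der_{k_0}(P)$ has the dual basis $\partial_i$, $\partial_{j\alpha}$, of degrees $-1$ and $0$. Put
$$\cD=\Der_{k_0}(S),\qquad \Omega^{[q]}=\Hom_S({\textstyle\bigwedge^q}\cD,S).$$
These are finitely generated graded $S$-modules, and evaluation gives a graded map $\bigwedge^qW\to\Omega^{[q]}$. The next theorem says that forms of small degree cannot distinguish the $d$-dimensional ring $S$ from the $m$-dimensional ring $P$.

\begin{thm} \label{forms} For $1\le q\le m-2$ and $w\le m$, the map $(\bigwedge^qW)_w\to(\Omega^{[q]})_w$ is bijective.
\end{thm}

{\it Proof:} Consider the map $\Theta\to P(N)^r$ which sends $D$ to $(DF_1,\dots,DF_r)$. It sends $\partial_{j\alpha}$ to $X^\alpha$ times the $j$th basis vector. Restricting to nonnegative degrees, we obtain an exact sequence of graded $P$-modules
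\begin{equation} \label{tangent}
0\to\cT\to\Theta_{\ge 0}\to\mathfrak n^N(N)^{\oplus r}\to 0,
\end{equation}
which defines $\cT$. Each element of $\cT$ induces a derivation of $S$.

On $U=\Spec P\setminus\{\mathfrak n\}$ the sequence (\ref{tangent}) becomes a locally split sequence of vector bundles
$$0\to\cT|_U\to\Theta|_U\to P(N)^r|_U\to 0.$$
Since $\cD$ is the kernel of $\Theta\otimes_PS\to S(N)^r$, the map $\cT\otimes_PS\to\cD$ is an isomorphism away from $\mathfrak n$. As $S$ is a domain of positive dimension, the restriction map $\Omega^{[q]}\to\Hom_P(\bigwedge^q\cT,S)$ is injective. It therefore suffices to show that both of the maps
$${\textstyle\bigwedge^q}W\xrightarrow{\ \phi\ }\Hom_P({\textstyle\bigwedge^q}\cT,P)\xrightarrow{\ \psi\ }\Hom_P({\textstyle\bigwedge^q}\cT,S)$$
are bijective in degree $w$.

We begin with $\psi$. The module $\Theta_{\ge 0}$ is a direct sum of copies of $\mathfrak n(1)$ and $P$, and the powers of $\mathfrak n$ have linear resolutions. So for the middle and right terms of (\ref{tangent}), $\Tor_i^P(k,-)$ is concentrated in degree $i$. By the long exact sequence, $\cT$ has a graded free presentation $G_1\to G_0\to\cT\to 0$ with $G_0$ generated in degrees at most $1$ and $G_1$ in degrees at most $2$. In the presentation
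$$G_1\otimes{\textstyle\bigwedge^{q-1}}G_0\to{\textstyle\bigwedge^q}G_0\to{\textstyle\bigwedge^q}\cT\to 0$$
both free modules are then generated in degrees at most $q+1$. Hence, for a graded module $M$, the space $\Hom_P(\bigwedge^q\cT,M)_w$ is computed from the components $M_i$ with $i\le w+q+1$. Now $w+q+1\le 2m-1<N$, and $P_i\to S_i$ is bijective for $i<N$. Thus $\psi$ is bijective in degree $w$.

To treat $\phi$, let $H=P(-N)^r$, mapped to $W$ by $\dd F_1,\dots,\dd F_r$, and let $\mathcal V$ be the dual of $\cT|_U$. The locally split sequence $0\to H|_U\to W|_U\to\mathcal V\to 0$ gives an exact sequence
$$0\to E_q|_U\to\dots\to E_1|_U\to E_0|_U\to{\textstyle\bigwedge^q}\mathcal V\to 0,\qquad E_j=\Sym^jH\otimes{\textstyle\bigwedge^{q-j}}W.$$
The $E_j$ are free, and the \v Cech cohomology of $P$ with respect to $X_1,\dots,X_m$ vanishes below degree $m$. Hence $H^0(U,E_j)=E_j$ and $H^i(U,E_j)=0$ for $1\le i\le m-2$. Let $Z_j$ be the kernel of the map leaving $E_j|_U$, so that $Z_q=0$. Since $q\le m-2$, the connecting homomorphisms give injections
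\begin{align*}
H^1(U,Z_0)&\hookrightarrow H^2(U,Z_1)\hookrightarrow\dots\hookrightarrow H^{q+1}(U,Z_q)=0,\\
H^1(U,Z_1)&\hookrightarrow\dots\hookrightarrow H^{q}(U,Z_q)=0.
\end{align*}
Therefore $E_1\to E_0\to H^0(U,\bigwedge^q\mathcal V)\to 0$ is exact. The module $\Hom_P(\bigwedge^q\cT,P)$ is reflexive, so it equals $H^0(U,\bigwedge^q\mathcal V)$. Thus $\phi$ is surjective and its kernel is the image of $E_1$. But $E_1$ is zero in degrees less than $N$, so $\phi$ is bijective in degree $w$. \qed

\medskip

Now let $B$ be either $S$ or $\widehat S$, and let $A$ be any integral extension domain of $B$. The derivations in $\cD$ act termwise on $\widehat S$. By Proposition \ref{trace} and Lemma \ref{normal}, a form $\omega\in\Omega^q_A$ gives an $S$-linear map
$$\tr(\omega):{\textstyle\bigwedge^q}\cD\to\widehat S,\qquad D_1\wedge\dots\wedge D_q\mapsto\tau_B\big(\omega(D_1,\dots,D_q)\big).$$
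Let $\tr_w(\omega)\in(\Omega^{[q]})_w$ be its homogeneous component of degree $w$. If $1\le q\le m-2$ and $w\le m$, then $\tr_w(\omega)$ comes from a unique element of $(\bigwedge^qW)_w$. Setting all $\dd c_{j\alpha}$ equal to zero in that element, we obtain an ordinary polynomial differential form
$$T_w(\omega)\in(\Omega^q_{P/k})_w.$$

\begin{prop} \label{T} Let $1\le q\le m-2$, $w\le m$ and $\omega\in\Omega^q_A$. The maps $T_w$ are additive and have the following properties:
\begin{enumerate}[(a)]
\item $T_w(x_i\omega)=X_iT_{w-1}(\omega)$.
\item $T_w(\omega)=0$ if $w<q$, and $T_q(\omega)$ has constant coefficients.
\item $T_q(\dd x_1\wedge\dots\wedge\dd x_q)=\dd X_1\wedge\dots\wedge\dd X_q$.
\item If $T_w(\omega)=0$, then $\tr_w(\omega)$ vanishes on $D_1\wedge\dots\wedge D_q$ whenever $D_1,\dots,D_q\in\cD$ are $k$-linear.
\end{enumerate}
\end{prop}

{\it Proof:} Parts (a) and (c) follow from the uniqueness in Theorem \ref{forms}, because $\tau_B$ is $B$-linear and is the identity on $B$. Part (b) holds because $\Omega^q_{P/k}$ is free on generators of degree $q$. For (d), the hypothesis says that $\tr_w(\omega)$ is represented by a form in which every term involves some $\dd c_{j\alpha}$, and $k$-linear derivations kill the $c_{j\alpha}$. \qed

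\begin{cor} \label{long} For $1\le n\le m-2$, the sequence $x_1,\dots,x_n$ is a differential parameter sequence on every integral extension domain of $S$ or of $\widehat S$.
\end{cor}

{\it Proof:} Suppose $\dd x_1\wedge\dots\wedge\dd x_n=\sum_{i=1}^nx_i\omega_i$. Applying $T_n$ gives
$$\dd X_1\wedge\dots\wedge\dd X_n=\sum_iX_iT_{n-1}(\omega_i)=0,$$
a contradiction. \qed

\medskip

For $n>d$ the class of $\dd x_1\wedge\dots\wedge\dd x_n$ necessarily dies in \v Cech cohomology. So these long sequences are not parameter sequences in the sense of \cite{HM}, and it is essential not to pass to the limit.

\section{The Tor dimension of $R^+$}

Let us call a field {\it big} if it has characteristic zero and infinite transcendence degree over $\Q$. Every uncountable field of characteristic zero is big. We first place the sequences of section three inside $R^+$.

\begin{lem} \label{embed} Let $R$ be a local domain of dimension $d\ge 2$ with big residue field, let $x_1,\dots,x_d$ be a system of parameters, and let $m\ge d+2$. Then there are an algebraically closed field $k$, a ring $S$ over $k$ as in section three, and embeddings of $R^+$ and $\widehat S$ in $A=k[[x_1,\dots,x_d]]^+$ such that:
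\begin{enumerate}[(a)]
\item both embeddings fix $x_1,\dots,x_d$, and the second is $k[[x_1,\dots,x_d]]$-linear;
\item the elements $x_{d+1},\dots,x_m$ of $S$ lie in $R^+$, in the radical of $(x_1,\dots,x_d)R^+$.
\end{enumerate}
\end{lem}

{\it Proof:} Choose $c_{j\alpha}\in R$ whose residues are algebraically independent over $\Q$. Then $R$ contains the field $\Q(c)$. Let $R'$ be a $d$-dimensional quotient of $\widehat R$ by a minimal prime. By flatness of $\widehat R$, the map $R\to R'$ is injective. As the residue characteristic is zero, $\Q(c)$ lies in a coefficient field $k'$ of $R'$, and $R'$ is finite over $k'[[x_1,\dots,x_d]]$. Let $k$ be an algebraic closure of $k'$. Then
$$R^+\subseteq(R')^+=k'[[x_1,\dots,x_d]]^+\subseteq A.$$

Form $S$ from $k$ and the $c_{j\alpha}$. By Lemma \ref{normal}, $\widehat S$ embeds in $A$ over $k[[x_1,\dots,x_d]]$, and each $x_i$ satisfies a homogeneous monic equation over $\Q(c)[x_1,\dots,x_d]\subseteq R$. Monic polynomials over $R$ split over $R^+$, so (b) follows. \qed

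\begin{thm} \label{main} Let $R$ be a Noetherian domain having a prime ideal of height at least two with big residue field. Then for every $n\ge 1$ there is an ideal $I$ of $R^+$, generated by $n$ elements, such that
$$\Tor_n^{R^+}(R^+/I,R^+/I)\neq 0.$$
In particular, the weak global dimension and the global dimension of $R^+$ are infinite.
\end{thm}

{\it Proof:} Absolute integral closure and Tor commute with localization, and an $n$-generated ideal of a localization is extended from an $n$-generated ideal. So we may assume that $R$ is local of dimension $d\ge 2$ with big residue field.

Apply Lemma \ref{embed} with $m=\max\{n,d\}+2$. By Corollary \ref{long}, $x_1,\dots,x_n$ is a differential parameter sequence on $A$. These elements belong to $R^+$, so they form a differential parameter sequence on $R^+$ by Proposition \ref{formal}(a). Now take $I=(x_1,\dots,x_n)R^+$ and use Proposition \ref{formal}(b). \qed

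\medskip

For complete rings of dimension at least three, no hypothesis on the residue field is needed:

\begin{cor} \label{complete} Let $R$ be a Noetherian domain of characteristic zero.
\begin{enumerate}[(a)]
\item If $R$ is complete local and $\dim R\ge 3$, then $\wdim R^+=\infty$.
\item If $R$ contains an uncountable field, then $\wdim R^+<\infty$ if and only if $\dim R\le 1$.
\end{enumerate}
\end{cor}

{\it Proof:} For (a), let $x,y,z$ be part of a system of parameters, with $z=p$ if the residue characteristic is $p>0$. Let $\mathfrak p$ be a minimal prime of $(x,y)$. As $R$ is a catenary local domain, $\mathfrak p$ has height two and $z\notin\mathfrak p$. Thus $R/\mathfrak p$ is a complete local domain of characteristic zero and positive dimension. Such a ring is uncountable, so Theorem \ref{main} applies to $\mathfrak p$.

In (b) all residue fields are big, so $\wdim R^+=\infty$ if $\dim R\ge 2$. If $\dim R\le 1$, then $R^+$ is a directed union of Dedekind domains or fields by the Krull-Akizuki theorem, and hence $\wdim R^+\le 1$. \qed

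\medskip

We turn to the two-generator question of Aberbach and Hochster. Recall that $R^+$ has a unique maximal ideal when $R$ is a complete local domain. In characteristic $p$, every finitely generated proper ideal of $R^+$ lies in $(x_1^{1/p^e},\dots,x_d^{1/p^e})$ for large $e$, where $x_1,\dots,x_d$ is a system of parameters. In characteristic zero no choice of $d$ elements will do.

\begin{thm} \label{generators} Let $R$ be a complete local domain of dimension $d\ge 2$ with big residue field, and let $\bx=x_1,\dots,x_d$ be a system of parameters. Then there is an element $x_{d+1}$ in the maximal ideal of $R^+$ such that no proper ideal of $R^+$ generated by $d$ elements contains $x_1,\dots,x_{d+1}$.
\end{thm}

{\it Proof:} Apply Lemma \ref{embed} with $m=d+2$. Suppose that
$$x_i=\sum_{j=1}^db_{ij}u_j\qquad(1\le i\le d+1),$$
where $b_{ij}\in R^+$ and the $u_j$ lie in the maximal ideal of $R^+$. That ideal is the radical of $(\bx)R^+$, so the $u_j$ also lie in the maximal ideal of $A$.

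Let $\Delta_i$ be the determinant of the matrix $(b_{ij})$ with its $i$th row deleted. Then $\sum_i(-1)^ix_i\Delta_i=0$. Multiply by $\dd\bu\in\Omega^d_A$ and apply $T_{d+1}$. By Proposition \ref{T}(a),
$$\sum_{i=1}^{d+1}(-1)^iX_i\,T_d(\Delta_i\,\dd\bu)=0.$$
The forms $T_d(\Delta_i\,\dd\bu)$ have constant coefficients, so all of them are zero. Writing $\Delta=\Delta_{d+1}$, we conclude that
\begin{equation} \label{zero}
T_w(\Delta\,\dd\bu)=0\quad\text{for all }w\le d.
\end{equation}

Let $Q=k[[\bx]]$ and $J=\det(\partial u_j/\partial x_i)$. By Proposition \ref{trace}, $g=\tau_Q(\Delta J)$ belongs to $Q$. We claim that its constant term is zero. Since $S$ is finite over $k[\bx]$, there is a nonzero form $f\in k[\bx]$, of degree $s$ say, such that the derivations $D_i=f\,\partial/\partial x_i$ preserve $S$ for $i=1,\dots,d$. They are $k$-linear elements of $\cD$ of degree $s-1$. We have
$$f^d\,\tau_{\widehat S}(\Delta J)=\sum_w\tr_w(\Delta\,\dd\bu)(D_1\wedge\dots\wedge D_d)$$
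in $\widehat S$, where the term with index $w$ has degree $w+d(s-1)$. By (\ref{zero}) and Proposition \ref{T}(d), only terms of degree greater than $ds$ occur. The map $\tau_Q:\widehat S\to Q$ is the completion of the normalized trace $S\to k[\bx]$, which preserves degrees. Hence $f^dg$ has order greater than $ds$, and the claim follows.

Now let $B=Q[u_j,b_{ij}]\subseteq A$. This is a complete local domain with coefficient field $k$, and both $\bx$ and $\bu$ are systems of parameters of $B$. By Theorem \ref{residue} and the claim,
$$\Res[\dd\bu/\bu]=\Res[\Delta\,\dd\bu/\bx]=0.$$
On the other hand, part (a) of that theorem applied to $\bu$ shows that $\Res[\dd\bu/\bu]$ is the rank of $B$ over $k[[\bu]]$. This is a positive integer, a contradiction. \qed

\medskip

In particular, $\mathbb C[[x,y]]^+$ has a three-generated proper ideal which lies in no two-generated proper ideal. So the approach to \cite[Question 3.7]{AH} suggested there cannot succeed.

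In the graded case we can answer that question itself. Let $R$ be an $\mathbb N$-graded domain which is finitely generated over the field $R_0$. The elements of $R^+$ which satisfy a homogeneous equation of integral dependence over $R$, once they are assigned a suitable rational degree, generate a $\Q_{\ge 0}$-graded ring $R^{+\mathrm{GR}}$. Its components of integer degree form the subring $R^{+\mathrm{gr}}$ (see \cite{HH}, \cite{RSS}). In both rings the component of degree zero is an algebraic closure of $R_0$.

\begin{thm} \label{graded} Let $R$ be an $\mathbb N$-graded domain of dimension $d\ge 2$ which is finitely generated over a big field $R_0$. Let $A$ be $R^{+\mathrm{GR}}$ or $R^{+\mathrm{gr}}$. Then the residue field $A/A_{>0}$ has infinite Tor dimension over $A$.
\end{thm}

{\it Proof:} Put $k=A_0$, fix $n\ge 1$, and let $m=\max\{n,d\}+3$. Choose a system of parameters $x_1,\dots,x_d$ of $R$ consisting of forms of the same degree, and rescale the grading so that this degree is one. Form $S$ over $k$ with coefficients $c_{j\alpha}\in R_0$, and embed it in $R^+$ over $k[x_1,\dots,x_d]$. By Lemma \ref{normal}, $S$ is then a graded subring of $A$, and $A$ is integral over $S$. Let $\bx=x_1,\dots,x_n$ and $I=(\bx)A$. We show that $\Tor_n^A(k,A/I)\neq 0$.

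The modules $\Omega^q_A$ are graded by $\deg\dd h=\deg h$. Let $E$ be the Euler derivation of $A$, which multiplies a homogeneous element by its degree, and let $\iota$ be contraction with $E$. The map $\iota$ is $A$-linear with $\iota^2=0$, and by Cartan's formula $\dd\iota+\iota\dd$ is multiplication by $w$ on forms of degree $w$. Hence
$$C:\qquad\cdots\xrightarrow{\ \iota\ }(\Omega^2_A)_{>0}\xrightarrow{\ \iota\ }(\Omega^1_A)_{>0}\xrightarrow{\ \iota\ }A\to 0$$
is a resolution of $k$ by $A$-modules.

Let $K$ be the Koszul complex of $\bx$ over $A$, with exterior generators $e_1,\dots,e_n$, and put $e=e_1\wedge\dots\wedge e_n$. Since $\iota(\dd x_i)=x_i$, the assignment $e_i\mapsto\dd x_i$ defines a chain map $\alpha:K\to C$ with $\alpha(e)=\dd\bx$. Let $G$ be a free resolution of $k$ with $G_0=A$. Choose chain maps $\beta:K\to G$ and $\gamma:G\to C$ which are the identity in degree zero. As $K$ is free and $C$ is a resolution, $\alpha$ is homotopic to $\gamma\beta$. Since $\partial e\in IK$, it follows that
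$$\dd\bx-\gamma\beta(e)\in\iota\Omega^{n+1}_A+I\Omega^n_A.$$

Suppose that $\Tor_n^A(k,A/I)=0$. The element $\beta(e)$ is a cycle of $G/IG$, so $\beta(e)\in\partial G_{n+1}+IG_n$. Consequently
\begin{equation} \label{euler}
\dd\bx=\iota\eta+\sum_{i=1}^nx_i\omega_i
\end{equation}
for some $\eta\in\Omega^{n+1}_A$ and $\omega_i\in\Omega^n_A$.

The derivation $E$ is the unique extension of the Euler derivation of $S$, which belongs to $\cD$ and is induced by $\sum X_i\partial_i\in\Theta$. Contraction with these derivations commutes with $\tr_w$, with the maps $\bigwedge^qW\to\Omega^{[q]}$, and with setting the $\dd c_{j\alpha}$ equal to zero. As $n+1\le m-2$, it follows that $T_n(\iota\eta)$ is the contraction of $T_n(\eta)$. But $T_n(\eta)=0$ and $T_{n-1}(\omega_i)=0$ by Proposition \ref{T}(b). Applying $T_n$ to (\ref{euler}) therefore gives $\dd X_1\wedge\dots\wedge\dd X_n=0$, a contradiction. \qed

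\medskip

Two cases lie outside these arguments. The Euler derivation does not preserve $R^+$, so we do not know whether Theorem \ref{graded} holds for the residue field of $\mathbb C[[x,y]]^+$. And since the construction needs many independent transcendental coefficients, we do not know the weak global dimension of $\overline{\Q}[[x,y]]^+$, although that of $\overline{\Q}[[x,y,z]]^+$ is infinite by Corollary \ref{complete}.

\begin{thebibliography}{HKR}

\bibitem[AH]{AH} I. M. Aberbach and M. Hochster, {\it Finite Tor dimension and failure of coherence in absolute integral closures}, J. Pure Appl. Algebra {\bf 122} (1997), 171--184.

\bibitem[As]{As} M. Asgharzadeh, {\it Homological properties of the perfect and absolute integral closures of Noetherian domains}, Math. Ann. {\bf 348} (2010), 237--263.

\bibitem[AP]{AP} M. Asgharzadeh and S. Patankar, {\it Remarks on some homological problems regarding infinite integral extensions}, arXiv:2608.09473.

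\bibitem[BIM]{BIM} B. Bhatt, S. B. Iyengar and L. Ma, {\it Regular rings and perfect(oid) algebras}, Comm. Algebra {\bf 47} (2019), 2367--2383.

\bibitem[BS]{BS} B. Bhatt and P. Scholze, {\it Projectivity of the Witt vector affine Grassmannian}, Invent. Math. {\bf 209} (2017), 329--423.

\bibitem[HM]{HM} T. D. Hamilton and T. Marley, {\it Non-Noetherian Cohen-Macaulay rings}, J. Algebra {\bf 307} (2007), 343--360.

\bibitem[HKR]{HKR} G. Hochschild, B. Kostant and A. Rosenberg, {\it Differential forms on regular affine algebras}, Trans. Amer. Math. Soc. {\bf 102} (1962), 383--408.

\bibitem[HH]{HH} M. Hochster and C. Huneke, {\it Infinite integral extensions and big Cohen-Macaulay algebras}, Ann. of Math. {\bf 135} (1992), 53--89.

\bibitem[Ku]{Ku} E. Kunz, {\it K\"ahler Differentials}, Vieweg, Braunschweig, 1986.

\bibitem[Li]{Li} J. Lipman, {\it Dualizing sheaves, differentials and residues on algebraic varieties}, Ast\'erisque {\bf 117} (1984).

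\bibitem[Mu]{Mu} D. Mumford, {\it Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. {\bf 9} (1969), 195--204.

\bibitem[No]{No} M. V. Nori, {\it Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. {\bf 111} (1993), 349--373.

\bibitem[P1]{P1} S. Patankar, {\it Coherence of absolute integral closures}, Proc. Amer. Math. Soc. Ser. B {\bf 9} (2022), 75--89.

\bibitem[P2]{P2} S. Patankar, {\it Vanishing of Tors of absolute integral closures in equicharacteristic zero}, arXiv:2212.09025.

\bibitem[RSS]{RSS} P. Roberts, A. K. Singh and V. Srinivas, {\it Annihilators of local cohomology in characteristic zero}, Illinois J. Math. {\bf 51} (2007), 237--254.

\bibitem[Vo]{Vo} C. Voisin, {\it On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. {\bf 44} (1996), 200--213.

\end{thebibliography}

\end{document}
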